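\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\un}[1]{\langle #1\rangle}
\newcommand{\sleq}{\leq_{\mathrm{s}}}
\newcommand{\sasy}{\lesssim_{\mathrm{s}}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Qs}{\mathrm{Q}_{\mathrm{s}}}
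\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\aQs}{\widetilde{\mathrm{Q}}_{\mathrm{s}}}
\newcommand{\aR}{\widetilde{\mathrm{R}}}
\newcommand{\aRs}{\widetilde{\mathrm{R}}_{\mathrm{s}}}
\newcommand{\Xs}{X_{\mathrm{s}}}
\DeclareMathOperator{\rank}{rank}

\title{Frobenius Diagonals and the Asymptotic\\ Symmetric Subrank of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christandl, Fawzi, Ta and Zuiddam (arXiv:2104.01130) proved that subrank and symmetric subrank agree asymptotically on symmetric tensors of order $k$, over algebraically closed fields of characteristic zero or greater than $k$. In small characteristic this equality is false. We determine what replaces it.

We prove that the asymptotic symmetric subrank of any tensor, symmetric or not, is the minimum of the asymptotic subranks of finitely many explicit subtensors, its \emph{Frobenius diagonals}. This holds over every field in which $-1$ is a sum of $k$th powers, and so over every field of positive characteristic. For $k\geq3$ the condition on the field is necessary. We show that the same diagonals decide asymptotic symmetric restriction, and that the asymptotic form of Comon's conjecture for rank holds in every characteristic. Finally, over an algebraically closed field of characteristic $p$, we identify the asymptotic spectrum of symmetric tensors with a disjoint union of quotients of Strassen's spectra, indexed by partitions of $k$ into powers of $p$.
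\end{abstract}

\tableofcontents

\section{Introduction}

A restriction of a $k$-tensor applies a linear map to each of its legs, and a symmetric restriction applies a single map to all of them. The size of the largest unit tensor $\un r=\sum_{i=1}^r e_i^{\otimes k}$ that can be reached from $f$ is the subrank $\Q(f)$ in the first case \cite{Str87} and the symmetric subrank $\Qs(f)$ in the second \cite{CFTZ}. Their growth rates are
\[
\aQ(f)=\lim_{n\to\infty}\Q(f^{\otimes n})^{1/n},\qquad
\aQs(f)=\limsup_{n\to\infty}\Qs(f^{\otimes n})^{1/n}.
\]
The main theorem of Christandl, Fawzi, Ta and Zuiddam \cite[Theorem~3.4]{CFTZ} says that $\aQs(f)=\aQ(f)$ if $f$ is symmetric, the field $\FF$ is algebraically closed, and its characteristic $p$ is zero or greater than $k$. We give a formula for $\aQs(f)$ that needs none of these three hypotheses.

\subsection{Motivation: Small characteristic}

The symmetric subrank was designed to bound independence numbers of hypergraphs. Such bounds are often proved in small characteristic. The cap set bound \cite{EG}, for instance, has $k=p=3$.

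In this range there are new obstructions. Let $p=2$, let $f$ be a symmetric $3$-tensor, and consider the matrix $M=(f_{iij})_{i,j}$. In the expansion of $(A^{\otimes3}f)_{iij}$, the terms whose first two summation indices differ cancel in pairs. So $M$ is replaced by $A^{[2]}MA^T$, where $A^{[2]}$ is the entrywise square of $A$. It follows that $\aQs(f)\leq\rank M$. For the tensor $W=e_0\otimes e_0\otimes e_1+e_0\otimes e_1\otimes e_0+e_1\otimes e_0\otimes e_0$ this bound is $1$, whereas $\aQ(W)=3/2^{2/3}$ \cite{Str91}.

\subsection{From symmetries to Frobenius diagonals}

The same cancellation occurs whenever $f$ is fixed by a permutation of the legs of order $p$. One identifies the indices along each cycle and obtains a tensor of lower order. That tensor may have new symmetries, and then the step can be repeated. We call the tensors $f_\pi$, $\pi\in\Pi(f)$, that arise in this way, including $f$ itself, the \emph{Frobenius diagonals} of $f$ (Definition~\ref{def:frob}). Our main result is that they are the only obstructions, provided that
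\begin{equation}\tag{H}\label{H}
-1\text{ is a sum of $k$th powers in }\FF.
\end{equation}

\begin{theorem*}[Theorem~\ref{th:subrank}]
If \eqref{H} holds, then every $k$-tensor $f$ over $\FF$ satisfies
\[
\aQs(f)=\min_{\pi\in\Pi(f)}\aQ(f_\pi).
\]
\end{theorem*}

Condition \eqref{H} holds in every positive characteristic, over algebraically closed fields, and for odd $k$. Joly \cite{Joly} proved that if $-1$ is a sum of squares in a field, then it is a sum of $n$th powers for every $n$. So \eqref{H} fails exactly when $k$ is even and $\FF$ is formally real. We give no formula in that case. We show instead that for $k\geq4$ the formula above is then false, and that $\aQs$ includes the Shannon capacity of every graph (Proposition~\ref{prop:real}).

If $p=0$ or $p>k$, the minimum has only the term $\aQ(f)$. The separation conjectured in \cite[Section~3.1]{CFTZ} therefore does not occur over the fields of their theorem. The main content of the formula lies in the range $0<p\leq k$. For example, it gives $\aQs(f)=\min\{\aQ(f),\rank M\}$ for symmetric $3$-tensors over any field of characteristic two other than $\FF_2$.

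\subsection{Asymptotic symmetric restriction and the asymptotic spectrum}

We derive the formula from a general statement: an asymptotic symmetric restriction exists precisely when ordinary asymptotic restrictions exist between all the relevant diagonals (Theorems~\ref{th:transfer}--\ref{th:symrestr}). For rank the diagonals give no new obstruction, so asymptotic rank and asymptotic symmetric rank agree in every characteristic (Theorem~\ref{th:rank}). These results extend \cite[Theorem~3.5]{CFTZ} and the asymptotic part of \cite[Theorem~3.6]{CFTZ}.

We also determine the asymptotic spectrum $\Xs$ of symmetric tensors in terms of Strassen's spectra $X_m$ of $m$-tensors. In large characteristic, the restriction map $X_k\to\Xs$ is known to be surjective \cite[Theorem~4.2]{CFTZ}. Over any algebraically closed field we prove that
\[
\Xs\cong\bigsqcup_\lambda X_{m(\lambda)}/\Sym_\lambda
\]
(Theorem~\ref{th:spectrum}). Here $\lambda$ runs over the partitions of $k$ into $m(\lambda)\geq2$ powers of $p$, and $\Sym_\lambda$ permutes equal parts.

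\subsection{Related work}

Without taking powers, subrank and symmetric subrank differ already on complex symmetric tensors \cite{Shitov}. Biaggi, Draisma, de Nooij and van Santen \cite{BDNS} determine the growth of the generic symmetric subrank of forms. In small characteristic, forms differ from the permutation-invariant tensors considered here. Vrana and Zuiddam \cite{VZ} prove that the spectrum of complex tensors is connected. Our description shows that $\Xs$ is disconnected when $0<p<k$.

Several of our tools have a history. Passing to a diagonal is the Brauer morphism of modular representation theory \cite{Broue}, and Lemma~\ref{lem:ideal} is in the spirit of Dress's description of the prime ideals of the Burnside ring \cite{Dress}. The extra symmetry of diagonals over $\FF_p$ appears in the study of nonclassical symmetric forms \cite{TZ,Tidor}. Lemma~\ref{lem:lift} builds on the block-diagonal map of \cite[Lemma~3.8]{CFTZ} and on Strassen's argument for field extensions \cite{Str88}. Proposition~\ref{prop:gap} is a symmetric counterpart of the gap theorem in \cite{CGZ}, and the convolution in its proof imitates the addition of independent random variables.

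\section{Frobenius diagonals}\label{sec:frob}

In this section we define Frobenius diagonals and show how they transform. We then prove the lemma on ideals from which all our results follow.

\subsection{Frobenius patterns}

Throughout, $k\geq2$ and $p=\operatorname{char}\FF$. A $k$-tensor on a finite set $I$ is a function $f:I^k\to\FF$, and we view tuples as maps $[k]\to I$. We write $g\leq f$ if $g=(A_1\otimes\cdots\otimes A_k)f$ for some matrices $A_i$, and $g\sleq f$ if $g=A^{\otimes k}f$ for some $A$. We use $\otimes$ for the Kronecker product, with $f^{\otimes0}=\un1$, and $\cdot$ for the entrywise product. A map $\xi:J\to I$ gives the pullback $(\xi^*f)(y)=f(\xi\circ y)$. We will often use that
\[
\xi^*f\sleq f,\qquad f+g\sleq f\oplus g,\qquad f\cdot g\sleq f\otimes g.
\]
A nonzero $1$-tensor restricts to every unit tensor, so we give it asymptotic subrank $\infty$. Zero tensors have asymptotic subrank $0$.

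\begin{definition}[Pattern and diagonal]
A \emph{pattern} with $m$ blocks is a surjection $\pi:[k]\to[m]$. Its \emph{block sizes} are $b_t=|\pi^{-1}(t)|$. The \emph{diagonal} of $f$ along $\pi$ is the $m$-tensor $f_\pi(x)=f(x\circ\pi)$.
\end{definition}

Taking a diagonal commutes with $+$, $\oplus$ and $\otimes$, and sends unit tensors to unit tensors.

\begin{definition}[Frobenius pattern]\label{def:frob}
The set $\Pi(f)$ of \emph{Frobenius patterns} of $f$ is the smallest set of patterns that contains the bijections and is closed under the following rule, which is void if $p=0$. Let $\pi\in\Pi(f)$ have $m$ blocks, and let $\sigma\in\Sym_m$ have order $p$ and satisfy
\begin{equation}\label{eq:merge}
f_{\sigma\circ\pi}=f_\pi,\qquad z^{b_{\sigma(t)}}=z^{b_t}\quad\text{for all }t\in[m],\ z\in\FF.
\end{equation}
Then $\tau\circ\pi\in\Pi(f)$ for every surjection $\tau:[m]\to[m']$ whose fibres are the orbits of $\sigma$.
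\end{definition}

The first condition in \eqref{eq:merge} says that $f_\pi$ is fixed by permuting its legs with $\sigma$. If $|\FF|\geq k$, the second says that $b_{\sigma(t)}=b_t$, because a nonzero polynomial of degree less than $k$ cannot vanish on $\FF$.

Let $\Lambda$ be the set of partitions of $k$ into powers of $p$, with $\Lambda=\{(1,\ldots,1)\}$ if $p=0$. If $f$ is symmetric, then $f_\pi$ depends only on the list $\lambda$ of block sizes, and we write $f_\lambda$. The rule then lets us merge any $p$ blocks of equal size. Hence, \emph{for symmetric $f$ and $|\FF|\geq k$, the Frobenius diagonals are the $f_\lambda$ with $\lambda\in\Lambda$}, up to the order of the legs.

For every $f$ and $c\geq1$ we have
\begin{equation}\label{eq:power}
\Pi(f^{\otimes c})=\Pi(f).
\end{equation}
Indeed, if $\sigma$ has order $p$ and fixes the $c$th power of a nonzero tensor, then it multiplies that tensor by a scalar $\zeta$ with $\zeta^p=1$, and so $\zeta=1$.

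\begin{definition}[Tensors generated by $u$]
For a $k$-tensor $u$, let $\cM_u$ be the class of symmetric restrictions of the powers $u^{\otimes n}$, $n\geq0$. Let $\cS_u$ be the class of finite sums of members of $\cM_u$. We write $\cM_u(J)$ and $\cS_u(J)$ for the members with index set $J$.
\end{definition}

Both classes are closed under $\otimes$ and symmetric restriction, and contain $v^{\otimes k}$ for every vector $v$. The class $\cS_u$ is also closed under $\oplus$. Let $A^{[b]}$ denote the entrywise $b$th power of a matrix $A$.

\begin{lemma}\label{lem:rule}
Let $\pi\in\Pi(u)$. Then each map $z\mapsto z^{b_t}$ is a field endomorphism of $\FF$, and for all $g\in\cS_u(I)$ and $A_1,\ldots,A_m\in\FF^{J\times I}$,
\begin{equation}\label{eq:rule}
\bigl((A_{\pi(1)}\otimes\cdots\otimes A_{\pi(k)})g\bigr)_\pi=\bigl(A_1^{[b_1]}\otimes\cdots\otimes A_m^{[b_m]}\bigr)g_\pi.
\end{equation}
In particular, $h\sleq g$ implies $h_\pi\leq g_\pi$.
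\end{lemma}

\begin{proof}
This is clear for bijections. Suppose that it holds for $\pi$, and let $\sigma$ and $\tau$ be as in Definition~\ref{def:frob}. Each power map of $\tau\circ\pi$ is a power map of $\pi$ or its $p$th power, so it is an endomorphism.

For $g\in\cS_u$, formula \eqref{eq:rule} writes $g_\pi$ as a sum of tensors $(\bigotimes_tA^{[b_t]})u_\pi^{\otimes n}$. These are fixed by $\sigma$, so $g_\pi$ is too. Now take matrices $A_1,\ldots,A_{m'}$. By \eqref{eq:rule} for $\pi$, the left side of \eqref{eq:rule} for $\tau\circ\pi$ has at $y\in J^{m'}$ the value
\[
\sum_{x\in I^m}g_\pi(x)\prod_{t=1}^m A_{\tau(t)}(y_{\tau(t)},x_t)^{b_t}.
\]
The summand is invariant under $x\mapsto x\circ\sigma$. Orbits of size $p$ contribute zero, so only the fixed points $x=x'\circ\tau$ remain. Their sum is the right side of \eqref{eq:rule} for $\tau\circ\pi$.
\end{proof}

\subsection{Ideals of tensors}

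From now on we assume \eqref{H}, except in Section~\ref{sec:real}. Fix $u$ and write $\cS=\cS_u$. By \eqref{H}, $\cS(J)$ is a ring under the entrywise operations. It contains the constant functions $z^k$ for $z\in\FF$.

Let $F\in\cS(J)$. The product of $1-z^{-k}F^k$ over the nonzero values $z$ of $F$ is the indicator function of the zero set of $F$. Expanding the product, we find $F'\in\cS(J)$ such that
\begin{equation}\label{eq:inverse}
F\cdot F'\text{ is the indicator function of the support of }F.
\end{equation}
So the supports of members of $\cS(J)$ form a Boolean algebra. We write $x\sim y$ if the tuples $x,y$ lie in the same atom of this algebra, and we let $\delta_x\in\cS(J)$ be the indicator function of the atom of $x$. By \eqref{eq:inverse},
\begin{equation}\label{eq:delta}
F(x)\neq0\quad\Longrightarrow\quad\delta_x=F\cdot F'\cdot\delta_x.
\end{equation}
Testing with $v^{\otimes k}$ for $0/1$ vectors $v$ shows that equivalent tuples have the same set of entries. Members of $\cS$ can be cut down to a subset of $J$ or extended by zero. So, up to renaming indices and extending by zero, every $\delta_x$ is a $\delta_\pi\in\cS([m])$ for a pattern $\pi$.

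Let $\cS_{>m}$ consist of the members of $\cS$ that are supported on tuples with more than $m$ distinct entries. It is closed under Kronecker products with members of $\cS$.

\begin{lemma}\label{lem:nonfrob}
If a pattern $\pi$ with $m$ blocks is not in $\Pi(u)$, then $\delta_\pi\sleq e$ for some $e\in\cS_{>m}$.
\end{lemma}

\begin{proof}
Write $\pi=\tau\circ\rho$ with $\rho\in\Pi(u)$ and $\tau:[l]\to[m]$, where the number $l$ of blocks of $\rho$ is as small as possible. This can be done because $\Pi(u)$ contains the bijections. We have $l>m$. Let
\[
Y=\{\sigma\in\Sym_l:\tau\circ\sigma=\tau\},\qquad
Y_0=\{\sigma\in Y:F(\sigma\circ\rho)=F(\rho)\text{ for all }F\in\cS([l])\}.
\]
Since $\cS([l])$ is closed under pullback by permutations, $Y_0$ is a subgroup of $Y$.

We claim that $|Y_0|\neq0$ in $\FF$. Otherwise $p>0$ and $Y_0$ contains an element $\sigma$ of order $p$. Taking for $F$ the pullbacks of $u$ and the tensors $v^{\otimes k}$, we see that $\sigma$ satisfies \eqref{eq:merge} for $u$ and $\rho$. Its orbits lie in fibres of $\tau$, so merging them contradicts the minimality of $l$.

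The maps $F\mapsto F(\sigma\circ\rho)$ are characters of the multiplicative monoid of $\cS([l])$, and distinct characters are linearly independent. In their sum over $\sigma\in Y$, the character $F\mapsto F(\rho)$ has coefficient $|Y_0|$. Hence $\sum_{\sigma\in Y}F(\sigma\circ\rho)\neq0$ for some $F\in\cS([l])$. After multiplying $F$ by the indicator function of the surjective tuples, which is a sum of tensors $\delta_x$, we may assume that $F$ is supported on those tuples. Then $F\in\cS_{>m}$.

Let $A\in\FF^{m\times l}$ have entry $1$ at the positions $(\tau(t),t)$ and $0$ elsewhere. Lemma~\ref{lem:rule} for $\rho$ gives
\[
(A^{\otimes k}F)(\pi)=(A^{\otimes l}F_\rho)(\tau)=\sum_{\sigma\in Y}F(\sigma\circ\rho)\neq0.
\]
By \eqref{eq:delta}, $\delta_\pi\sleq F\otimes G$ for some $G\in\cS$.
\end{proof}

\begin{definition}[Ideal]
An \emph{ideal} is a nonempty subclass of $\cS$ that is closed under symmetric restriction, direct sum, and Kronecker product with members of $\cS$.
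\end{definition}

\begin{lemma}\label{lem:ideal}
Let $\cN$ be an ideal of $\cS_u$ with $\un1\notin\cN$. Then there is a pattern $\pi\in\Pi(u)$, with $m$ blocks say, such that
\[
\delta_\pi\notin\cN,\qquad\cS_{>m}\subseteq\cN,\qquad g_\pi=0\ \text{ for all }g\in\cN.
\]
\end{lemma}

\begin{proof}
The pattern with one block has $\delta_\pi=\un1$. So we can choose $\pi$ with $\delta_\pi\notin\cN$ and $m$ maximal. Every $e\in\cS_{>m}$ is the sum of the tensors $e\cdot\delta_x$ over the atoms in its support, and these $\delta_x$ lie in $\cN$. Hence $\cS_{>m}\subseteq\cN$, and Lemma~\ref{lem:nonfrob} gives $\pi\in\Pi(u)$. If $g\in\cN$ and $g_\pi(x)\neq0$, then $x^*g\in\cN$ is nonzero at $\pi$. By \eqref{eq:delta} this would give $\delta_\pi\in\cN$.
\end{proof}

\section{Asymptotic symmetric restriction}\label{sec:restr}

Lemma~\ref{lem:rule} turns a symmetric restriction into ordinary restrictions of the Frobenius diagonals. In this section we prove an asymptotic converse. The diagonals may be restricted by completely unrelated maps.

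\subsection{Reduction to ordinary restriction}

We first state a version in which a sublinear number of copies of a fixed tensor $u$ may be consumed. The restrictions in it are required for all sufficiently large $n$.

\begin{theorem}\label{th:transfer}
Assume \eqref{H}. Let $\un2\sleq u$ and $f,g\in\cS_u$. Then
\[
g^{\otimes n}\sleq f^{\otimes n}\otimes u^{\otimes o(n)}
\quad\Longleftrightarrow\quad
g_\pi^{\otimes n}\leq f_\pi^{\otimes n}\otimes u_\pi^{\otimes o(n)}\ \text{ for every }\pi\in\Pi(u).
\]
\end{theorem}

As in \cite{CFTZ}, we write $g\lesssim f$ if there is a function $N(n)=n+o(n)$ with $g^{\otimes n}\leq f^{\otimes N(n)}$ for all $n\geq1$. The relation $g\sasy f$ is defined in the same way from $\sleq$.

\begin{theorem}\label{th:restr}
Assume \eqref{H}, and let $f,g$ be any $k$-tensors with $\aQs(f)>1$. Then $g\sasy f$ if and only if
\begin{enumerate}[(a)]
\item $g\sleq f^{\otimes c}$ for some $c$, and
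\item $g_\pi\lesssim f_\pi$ for every $\pi\in\Pi(f)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:subrank} tells when $\aQs(f)>1$. If also $\Qs(f)\geq1$, then (a) is equivalent to $g\in\cS_f$. Over an algebraically closed field this is an explicit finite list of linear equations on $g$ (Proposition~\ref{prop:span}). For symmetric tensors we get the following.

\begin{theorem}\label{th:symrestr}
Let $f,g$ be symmetric $k$-tensors over any algebraically closed field. Then
\[
g^{\otimes n}\sleq f^{\otimes n}\otimes\un{2^{o(n)}}
\quad\Longleftrightarrow\quad
g_\lambda^{\otimes n}\leq f_\lambda^{\otimes n}\otimes\un{2^{o(n)}}\ \text{ for every }\lambda\in\Lambda.
\]
If $\aQs(f)>1$, then $g\sasy f$ if and only if $g_\lambda\lesssim f_\lambda$ for every $\lambda\in\Lambda$.
\end{theorem}

The rank and the symmetric rank of $f$ are the least $r$ with $f\leq\un r$ and $f\sleq\un r$, respectively. Let $\aR$ and $\aRs$ be their growth rates under Kronecker powers. Over an algebraically closed field every symmetric tensor has finite symmetric rank. Indeed, a linear form on symmetric tensors that kills every $v^{\otimes k}$ gives a polynomial in $v$ that vanishes identically, and so the form is zero.

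\begin{theorem}\label{th:rank}
Assume \eqref{H}. Every tensor $f$ of finite symmetric rank satisfies $\aRs(f)=\aR(f)$. In particular, this holds for all symmetric tensors over an algebraically closed field of any characteristic.
\end{theorem}

\subsection{Lifting a restriction of one diagonal}

The proofs rest on the following lemma. It lifts a restriction of a single diagonal, up to an error supported on tuples with more distinct entries.

\begin{lemma}\label{lem:lift}
Let $\pi\in\Pi(u)$ have $m$ blocks, and let $g,h\in\cS_u$ satisfy $g_\pi\leq h_\pi$. Then there is a $w\in\cS_u$ such that for every $n\geq1$ we can write
\[
g^{\otimes n}\otimes\delta_\pi=a+e\qquad\text{with}\qquad a\sleq h^{\otimes n}\otimes w,\quad e\in\cS_{>m}.
\]
\end{lemma}

\begin{proof}
Let $g_\pi=(B_1\otimes\cdots\otimes B_m)h_\pi$. Since $\FF$ need not be perfect, we first rewrite the $B_t$ in terms of entrywise powers. Put $b=b_1\cdots b_m$ and
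\[
K=\{z^b:z\in\FF\},\qquad L=\{F(\pi):F\in\cS([m])\}.
\]
By Lemma~\ref{lem:rule}, $K$ is a subfield over which $\FF$ is algebraic. By \eqref{eq:inverse}, $L$ is a subfield. Taking for $F$ the tensors $v^{\otimes k}$ and the pullbacks of $g$ and $h$, we see that $L$ contains $K$ and the entries of $g_\pi$ and $h_\pi$. Choose an $L$-linear map $\ell:\FF\to L$ with $\ell(1)=1$.

Let $\omega_1,\ldots,\omega_D$ be a $K$-basis of the field generated over $K$ by the entries of all $B_t$. Every element of $K$ is a $b_t$th power, so
$B_t^{\otimes n}=\sum_{j=1}^D\omega_jA_{t,j}^{[b_t]}$,
where the matrices $A_{t,j}^{[b_t]}$ have entries in $K$. Expanding and applying $\ell$ entrywise gives
\begin{equation}\label{eq:expand}
g_\pi^{\otimes n}=\sum_{\mathbf j\in[D]^m}\ell(\omega_{j_1}\cdots\omega_{j_m})\Bigl(\bigotimes_{t=1}^mA_{t,j_t}^{[b_t]}\Bigr)h_\pi^{\otimes n}.
\end{equation}
Choose $w_{\mathbf j}\in\cS([m])$ supported on the atom of $\pi$, with $w_{\mathbf j}(\pi)=\ell(\omega_{j_1}\cdots\omega_{j_m})$. The tensor $w=\bigoplus_{\mathbf j}w_{\mathbf j}$ does not depend on $n$. Define
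\[
a=\sum_{\mathbf j}\Bigl(\sum_{t=1}^mA_{t,j_t}\otimes e_te_t^T\Bigr)^{\otimes k}(h^{\otimes n}\otimes w_{\mathbf j}),
\qquad e=g^{\otimes n}\otimes\delta_\pi-a.
\]
Then $a\sleq h^{\otimes n}\otimes w$ and $e\in\cS$.

Let $J$ be the index set of $g^{\otimes n}$. A tuple for $e$ is a pair $(y,\rho)$ with $y\in J^k$ and $\rho\in[m]^k$, and
\[
a(y,\rho)=\sum_{\mathbf j}w_{\mathbf j}(\rho)\,\Bigl(\Bigl(\bigotimes_{i=1}^kA_{\rho(i),j_{\rho(i)}}\Bigr)h^{\otimes n}\Bigr)(y).
\]
So $e(y,\rho)=0$ unless $\rho\sim\pi$. By \eqref{eq:rule} and \eqref{eq:expand}, $e(x\circ\pi,\pi)=0$ for all $x\in J^m$.

Now suppose that $\rho\sim\pi$ and that $(y,\rho)$ has at most $m$ distinct entries. Since $\rho$ is surjective, $y=x\circ\rho$ for some $x\in J^m$. The pullback of $e$ along $t\mapsto(x_t,t)$ is in $\cS([m])$ and vanishes at $\pi$. Hence it vanishes at $\rho$, which says that $e(y,\rho)=0$. Thus $e\in\cS_{>m}$.
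\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
The forward implication follows from Lemma~\ref{lem:rule}. For the converse, let $\gamma_n(T)$ be the least $j\geq0$ with $T\sleq f^{\otimes n}\otimes u^{\otimes j}$, or $\infty$ if there is none. It is monotone under $\sleq$ and has the following properties.
\begin{enumerate}[(i)]
\item $\gamma_{n+n'}(T\otimes T')\leq\gamma_n(T)+\gamma_{n'}(T')$.
\item The value of $\gamma_n$ on a sum or direct sum of $r$ tensors exceeds its largest value on a summand by at most $\lceil\log_2r\rceil$, because $\un2\sleq u$. In particular, $\gamma_0$ is finite on $\cS$.
\item There is a constant $C$ with $\gamma_{n+1}(T)\leq\gamma_n(T)+C$ for all $n\geq1$ and all $T$. Indeed, \eqref{eq:inverse} gives $f=f\cdot f\cdot f'\sleq f^{\otimes2}\otimes f'$ with $f'\in\cS$.
\end{enumerate}
By (i) and (ii),
\[
\cN=\{e\in\cS:\gamma_n(g^{\otimes n}\otimes e)=o(n)\}
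\]
is an ideal. We must show that $\un1\in\cN$. Suppose not, and take $\pi$ and $m$ from Lemma~\ref{lem:ideal}. We will prove that $\delta_\pi\in\cN$, which is a contradiction.

Fix $\eps>0$. By assumption there are $M\geq1$ and $j\leq\eps M$ with $(g^{\otimes M})_\pi\leq(f^{\otimes M}\otimes u^{\otimes j})_\pi$. Apply Lemma~\ref{lem:lift} to this restriction. For a sufficiently large multiple $N$ of $M$, which we now fix, we obtain
\[
T:=g^{\otimes N}\otimes\delta_\pi=a+e,\qquad\gamma_N(a)\leq2\eps N,\qquad\gamma_0(\delta_\pi)\leq\eps N,\qquad e\in\cS_{>m}\subseteq\cN.
\]
We use the telescoping identity
\[
T^{\otimes n}=a^{\otimes n}+\sum_{i=0}^{n-1}T_i,\qquad T_i=a^{\otimes(n-1-i)}\otimes e\otimes T^{\otimes i}.
\]
Since $e\in\cN$, there is an $i_0$ such that $\gamma_{Ni}(g^{\otimes Ni}\otimes e)\leq\eps Ni$ for $i\geq i_0$. By (i),
\begin{align*}
\gamma_{N(n-1)}(T_i)&\leq2\eps N(n-1-i)+\eps Ni+\eps Ni\leq2\eps Nn&&(i\geq i_0),\\
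\gamma_{N(n-1-i)}(T_i)&\leq2\eps Nn+\gamma_0(e\otimes T^{\otimes i})&&(i<i_0).
\end{align*}
For large $n$, property (iii) gives $\gamma_{Nn}(T_i)\leq2\eps Nn+O(1)$, uniformly in $i$. Also $\gamma_{Nn}(a^{\otimes n})\leq2\eps Nn$. Since $\delta_\pi$ is idempotent, $\delta_\pi\sleq\delta_\pi^{\otimes n}$. So (ii) gives
\[
\gamma_{Nn}(g^{\otimes Nn}\otimes\delta_\pi)\leq\gamma_{Nn}(T^{\otimes n})\leq2\eps Nn+O(\log n).
\]
By (i) and (iii), exponents that are not multiples of $N$ cost only a further constant. Hence $\limsup_n\gamma_n(g^{\otimes n}\otimes\delta_\pi)/n\leq2\eps$. As $\eps$ was arbitrary, $\delta_\pi\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:restr}]
Condition (a) is necessary by taking $n=1$, and (b) by Lemma~\ref{lem:rule}. Conversely, choose $d\geq1$ with $\un2\sleq u:=f^{\otimes d}$. By (a), $g^{\otimes d}\in\cS_u$, and by \eqref{eq:power}, $\Pi(u)=\Pi(f)$. Every $f_\pi$ is nonzero and so restricts to $\un1$. Thus (b) gives $g_\pi^{\otimes dn}\leq u_\pi^{\otimes n}\otimes u_\pi^{\otimes o(n)}$. Theorem~\ref{th:transfer} yields $g^{\otimes dn}\sleq f^{\otimes(dn+o(n))}$ for large $n$. A bounded number of further factors $g$, and the small values of $n$, are covered by (a).
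\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symrestr}]
The class $\cS_{\un2}$ consists of all symmetric tensors, so the first claim is Theorem~\ref{th:transfer} with $u=\un2$. The second is Theorem~\ref{th:restr}. Condition (a) holds because $g\sleq\un r\sleq f^{\otimes c}$ for suitable $r$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Let $r$ be the rank of $f^{\otimes N}$. A diagonal of a rank-one tensor has rank at most one, so $(f^{\otimes N})_\pi\leq\un r$ for every pattern $\pi$. Theorem~\ref{th:transfer} with $u=\un2$ gives $f^{\otimes Nn}\sleq\un{r^n2^{o(n)}}$. So $\aRs(f)\leq r^{1/N}$, and we let $N\to\infty$. The reverse inequality is immediate.
\end{proof}

\section{Asymptotic symmetric subrank}\label{sec:subrank}

We now prove the formula from the introduction, work out examples, and show that the assumption on the field is needed.

\subsection{The formula}

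\begin{theorem}\label{th:subrank}
Assume \eqref{H}. Every $k$-tensor $f$ satisfies
\[
\aQs(f)=\min_{\pi\in\Pi(f)}\aQ(f_\pi).
\]
In particular, if $f$ is symmetric and $|\FF|\geq k$, then $\aQs(f)=\min_{\lambda\in\Lambda}\aQ(f_\lambda)$.
\end{theorem}

To apply Theorem~\ref{th:transfer}, we need a power of $f$ that restricts symmetrically to $\un2$. Recall that a flattening of an $m$-tensor is the matrix obtained by splitting its legs into two nonempty groups.

\begin{proposition}\label{prop:gap}
Assume \eqref{H}, and suppose that $f_\pi\neq0$ for all $\pi\in\Pi(f)$.
\begin{enumerate}[(i)]
\item $\un1\sleq f^{\otimes c}$ for some $c\geq1$.
\item If no $f_\pi$ with $\pi\in\Pi(f)$ has a flattening of rank one, then $\un2\sleq f^{\otimes c}$ for some $c\geq1$.
\end{enumerate}
\end{proposition}

The difficulty in (ii) is that $\cM_f$ is not yet known to be closed under addition. We use a convolution as a substitute. Let $J=\{0,1,\ldots,m\}$. Make $\FF^J$ a commutative algebra with unit $e_0$ and $e_se_t=0$ for $s,t\geq1$. The tensors on $J$ then form the commutative algebra $(\FF^J)^{\otimes k}$. We denote its product by $*$. Its unit is $e_0^{\otimes k}$, and it is graded by the number of nonzero entries of a tuple. If $A$ is the $0/1$ matrix of the multiplication in $\FF^J$, then
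\begin{equation}\label{eq:conv}
F*G=A^{\otimes k}(F\otimes G).
\end{equation}
So $\cM_f(J)$ is closed under $*$.

For $z\in\FF$, let $F^{(z)}$ be the image of $F$ under $e_t\mapsto ze_t$ for all $t\geq1$. For $C\subseteq[m]$, let $F^C$ be its image under $e_t\mapsto0$ for all $t\in[m]\setminus C$. Both operations are symmetric restrictions and algebra endomorphisms. Write $\zero=(0,\ldots,0)$.

\begin{lemma}\label{lem:group}
If $\FF$ is not formally real, then $\cG=\{F\in\cM_f(J):F(\zero)=1\}$ is a group under $*$.
\end{lemma}

\begin{proof}
Only the existence of inverses needs proof. If $p>0$, then $F^{*p}=e_0^{\otimes k}$, because all basis tensors other than the unit have square zero.

Let $p=0$. By Joly's theorem there are $\mu_1=1,\mu_2,\ldots,\mu_r$ with $\sum_s\mu_s^{k!}=0$. Consider the family of all products $z=\prod_{j=1}^k\mu_{s_j}^{k!/j}$, with $s_1,\ldots,s_k\in[r]$. It contains $1$. For $1\leq j\leq k$ its $j$th power sum has the factor $\sum_s\mu_s^{k!}$ and so vanishes. Write the $*$-logarithm of $F$ as $L_1+\cdots+L_k$, with $L_j$ of degree $j$. Then $\log F^{(z)}=\sum_jz^jL_j$. Hence the $*$-product of the $F^{(z)}$ over the family is the unit, and one of its factors is $F$.
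\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
(i) The sums of symmetric restrictions of the powers $f^{\otimes n}$ with $n\geq1$ form an ideal of $\cS_f$ that contains $f$. By Lemma~\ref{lem:ideal} it contains $\un1$. Hence $z\un1\sleq f^{\otimes n}$ for some $z\neq0$ and $n\geq1$. Then $\un1\sleq z^k\un1\sleq f^{\otimes nk}$.

(ii) We assume here that $\FF$ is not formally real. In the remaining case $k$ is odd, and Appendix~\ref{app:odd} reduces that case to this one. By (i) and \eqref{eq:power}, we may replace $f$ by a power and assume that $\un1\sleq f$. Write $\cM=\cM_f$ and $\cS=\cS_f$, and put
\[
\cN=\{g\in\cS:\un1\oplus g\in\cM\}.
\]
Let $g\in\cN$ and $F\sleq f^{\otimes n}$. The tensor $f^{\otimes n}\otimes(\un1\oplus g)\in\cM$ restricts symmetrically both to $F\oplus g$ and to $\un1\oplus(F\otimes g)$. Therefore
\begin{equation}\label{eq:absorb}
F\oplus g\in\cM,\qquad F\otimes g\in\cN\qquad(F\in\cM,\ g\in\cN).
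\end{equation}
Taking $F=\un1\oplus g'$ shows that $\cN$ is closed under direct sums. It is clearly closed under symmetric restriction, so it is an ideal. It suffices to prove $\un1\in\cN$. Suppose not, and take $\pi$ and $m$ from Lemma~\ref{lem:ideal}.

Let $J$ and $\cG$ be as above. For $S\subseteq[m]$, let $\iota_S:J\to J$ fix the elements of $S$ and send all others to $0$, and put $\pi_S=\iota_S\circ\pi$. Lemma~\ref{lem:rule} applied to \eqref{eq:conv} gives
\begin{equation}\label{eq:convpi}
(F*G)(\pi)=\sum_{S\subseteq[m]}F(\pi_S)\,G(\pi_{[m]\setminus S})\qquad(F,G\in\cG).
\end{equation}

We claim that for every nonempty proper subset $C$ of $[m]$ there is an $E_C\in\cG$ with $E_C(\pi)\neq0$ that vanishes on all tuples whose set of nonzero entries is $C$. Put $D=[m]\setminus C$. Since $\un1\sleq f$, we can extend $f$ by one new index $0$ to a tensor $\tilde f\in\cM$ with $\tilde f(\zero)=1$. The flattening of $\tilde f_\pi$ along $(C,D)$ has rank at least two. So some pullback $F\in\cG$ of $\tilde f$ satisfies
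\[
F(\pi)\neq F(\pi_C)F(\pi_D).
\]
By Lemma~\ref{lem:group} we can write $F=G*F^C*F^D$ with $G\in\cG$. Applying the endomorphisms for $C$ and for $D$ shows that $G^C=G^D=e_0^{\otimes k}$.

If $G(\pi_S)$ were zero for all nonempty $S$, then \eqref{eq:convpi} would give $F(\pi)=(F^C*F^D)(\pi)=F(\pi_C)F(\pi_D)$. So $G(\pi_S)\neq0$ for some nonempty $S$, and $S$ meets $C$ because $G^D=e_0^{\otimes k}$. Put $E_C=\iota_S^*G$. Then $E_C(\pi)\neq0$. If the set of nonzero entries of $x$ is $C$, then that of $\iota_S\circ x$ is a nonempty subset of $C$. Thus $E_C(x)=0$, because $G^C=e_0^{\otimes k}$. This proves the claim.

Let $E\in\cG$ be the entrywise product of all $E_C$; for $m=1$ it is the all-one tensor. Then $E(\pi)\neq0$, and every tuple $x\neq\zero$ in the support of $E$ contains all of $1,\ldots,m$. Let $E'$ be the part of $E$ on the tuples that contain all of $0,1,\ldots,m$. Then $-E'\in\cS_{>m}\subseteq\cN$, so $E-E'\in\cM$ by \eqref{eq:absorb}. But $E-E'=\un1\oplus g$, where $g$ is the subtensor of $E$ on $[m]$. So $g\in\cN$ and $g_\pi\neq0$, contrary to Lemma~\ref{lem:ideal}.
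\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subrank}]
Let $q$ be the minimum. By Lemma~\ref{lem:rule}, $\un r\sleq f^{\otimes n}$ implies $\un r\leq f_\pi^{\otimes n}$ for all $\pi\in\Pi(f)$. So $\aQs(f)\leq q$.

Either $q=0$ or $q\geq1$. For $q=0$ we are done, and for $q=1$ we use Proposition~\ref{prop:gap}(i). Let $q>1$. Then no $f_\pi$ is zero or has a flattening of rank one, so $\un2\sleq f^{\otimes c}$ for some $c\geq1$. Given $1<s<q$, choose a multiple $N$ of $c$ so large that $r=\lceil s^N\rceil$ satisfies $\un r\leq f_\pi^{\otimes N}$ for all $\pi\in\Pi(f)$. Theorem~\ref{th:transfer} with $u=f^{\otimes N}$, together with \eqref{eq:power}, gives $\un{r^n}\sleq f^{\otimes N(n+o(n))}$. Hence $\aQs(f)\geq s$.
\end{proof}

\subsection{Examples and an application to independent sets}

\begin{example}[Order three]
If $p=3$, then $\aQs(f)=\aQ(f)$ with one exception: if $f$ is cyclically symmetric and all $f_{iii}$ vanish, then $\aQs(f)=0$. If $p=2$ and $\FF\neq\FF_2$, each transposition of legs that fixes $f$ contributes a matrix, such as $(f_{iij})_{i,j}$. Then $\aQs(f)$ is the minimum of $\aQ(f)$ and the ranks of these matrices.
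\end{example}

\begin{example}[Truncated polynomial multiplication]
Let $p=2$, $\FF\neq\FF_2$, and $f=\sum_{i+j+l=d-1}e_i\otimes e_j\otimes e_l$ with $i,j,l\geq0$. The matrix $f_{(2,1)}$ has rank $\lceil d/2\rceil$. On the support of $f$ we have $2i^2+2j^2-(d-1-l)^2=(i-j)^2$. So $f$ degenerates to $\sum_ie_i\otimes e_i\otimes e_{d-1-2i}$, and $\aQ(f)\geq\lceil d/2\rceil$ since asymptotic subrank is monotone under degeneration \cite{Str88}. Therefore $\aQs(f)=\lceil d/2\rceil$. For $d=3$ this is $2$, while $\aQ(f)\approx2.755$ \cite{Str91}.
\end{example}

\begin{example}[Small fields]
Let $f=e_1^{\otimes3}+e_2^{\otimes3}+(e_1+e_2)^{\otimes3}$ in characteristic two. The matrix $f_{(2,1)}$ is symmetric with zero diagonal. Over $\FF_2$ we have $z^2=z$, so its two legs can be merged, and $\aQs(f)=0$. Over $\FF_4=\FF_2(\omega)$ we have $f=(\omega,\omega^2)^{\otimes3}+(\omega^2,\omega)^{\otimes3}$, and $\aQs(f)=2$.
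\end{example}

A tensor \emph{fits} a directed $k$-uniform hypergraph if its entries $f_{i\cdots i}$ are $1$ and all its other nonzero entries lie on edges. Its asymptotic symmetric subrank then bounds the Shannon capacity of the hypergraph \cite[Proposition~3.2]{CFTZ}.

\begin{corollary}
Assume \eqref{H}. If every edge of a hypergraph has $k$ distinct vertices, then every tensor $f$ that fits it satisfies $\aQs(f)=\aQ(f)$.
\end{corollary}

\begin{proof}
Let $d$ be the number of vertices. For every pattern $\pi$ that is not a bijection, $f_\pi=\un d$, and $\aQ(f)\leq d$.
\end{proof}

The cap set and corner hypergraphs are of this kind. For them, in any positive characteristic, the asymptotic symmetric subrank of a fitting tensor gives no better bound than its asymptotic subrank.

\subsection{Formally real fields}\label{sec:real}

Suppose that $k\geq3$ and that \eqref{H} fails. Then $k\geq4$ is even and $\FF$ is formally real. For a simple graph $\Gamma$ on $[d]$, define the symmetric tensor
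\[
f_\Gamma=\sum_{\{a,b\}\in E(\Gamma)}(e_a+e_b)^{\otimes k}+\sum_{a\in[d]}(d^k-\deg a)\,e_a^{\otimes k}.
\]
We write $\alpha$ for the independence number and $\boxtimes$ for the strong product.

\begin{proposition}\label{prop:real}
For all $n\geq1$ we have $\Qs(f_\Gamma^{\otimes n})=\alpha(\Gamma^{\boxtimes n})$. So $\aQs(f_\Gamma)$ is the Shannon capacity of $\Gamma$.
\end{proposition}

\begin{proof}
The subtensor of $f_\Gamma^{\otimes n}$ on an independent set of size $r$ is $(d^n)^k\un r$. This gives one inequality.

Conversely, let $A^{\otimes k}f_\Gamma^{\otimes n}=\un r$, and view the rows $\ell_1,\ldots,\ell_r$ of $A$ as multilinear forms on $(\FF^d)^n$. Let $V$ be the set of vectors $e_a$ and $e_a+e_b$ in the definition of $f_\Gamma$. For $i\neq j$, the entry $(i,i,j,\ldots,j)$ is a combination of the squares $\ell_i(v)^2\ell_j(v)^{k-2}$, $v\in V^n$, with positive integer coefficients. This entry is zero, so $\ell_i\ell_j$ vanishes on $V^n$.

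Choose $s_i\in[d]^n$ in the support of $\ell_i$. Suppose that $s_i$ and $s_j$ are equal or adjacent for some $i\neq j$. Let $U_\nu$ be the span of $e_{s_i(\nu)}$ and $e_{s_j(\nu)}$. A quadratic form on $U_\nu$ that vanishes on $V\cap U_\nu$ is zero. Hence the polynomial $\ell_i\ell_j$ is zero on $U_1\times\cdots\times U_n$, although neither factor is. This contradiction shows that the $s_i$ form an independent set of size $r$.
\end{proof}

For a single edge $\Gamma$ we get $\aQs(f_\Gamma)=1$. Every flattening of this tensor has the invertible submatrix $\bigl(\begin{smallmatrix}2^k&1\\1&2^k\end{smallmatrix}\bigr)$, and a nonzero tensor with no flattening of rank one has $\aQ>1$ \cite{CGZ}. So for $k\geq3$ the formula of Theorem~\ref{th:subrank} holds for all $k$-tensors if and only if \eqref{H} holds.

\section{Asymptotic spectrum of symmetric tensors}\label{sec:spectrum}

In this section $\FF$ is algebraically closed. For $m\geq2$, Strassen's spectrum $X_m$ is the set of nonnegative functions on $m$-tensors that are additive under $\oplus$, multiplicative under $\otimes$, monotone under $\leq$, and equal to $1$ on $\un1$. It is compact in the topology of pointwise convergence \cite{Str88}. The space $\Xs$ is defined in the same way from symmetric $k$-tensors and $\sleq$.

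For $\lambda\in\Lambda$ with $m=m(\lambda)$ parts, let $\Sym_\lambda$ be the group of $\sigma\in\Sym_m$ with $\lambda_{\sigma(t)}=\lambda_t$ for all $t$. It acts on $m$-tensors by permuting legs, and hence on $X_m$.

\begin{theorem}\label{th:spectrum}
Sending $\psi\in X_{m(\lambda)}$ to the function $f\mapsto\psi(f_\lambda)$ defines a homeomorphism
\[
\bigsqcup_{\lambda\in\Lambda,\ m(\lambda)\geq2}X_{m(\lambda)}/\Sym_\lambda\longrightarrow\Xs.
\]
\end{theorem}

Thus $\Xs\cong X_k/\Sym_k$ if $p=0$ or $p\geq k$, and $\Xs$ is disconnected if $0<p<k$. For $k=3$ and $p=2$, it consists of $X_3/\Sym_3$ and the isolated point $f\mapsto\rank f_{(2,1)}$.

We use the following extension theorem (\cite{Str88}, \cite[Corollary~2.18]{Zui}). Every monotone homomorphism to $\mathbb R_{\geq0}$ from a subsemiring of the semiring of $m$-tensors extends to a point of $X_m$.

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
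Take $u=\un2$, so that $\cS$ is the class of symmetric tensors. The map is well defined by Lemma~\ref{lem:rule} and because $\Sym_\lambda$ fixes $f_\lambda$. It is continuous, its domain is compact and $\Xs$ is Hausdorff. So it suffices to prove that it is bijective.

\emph{Surjectivity.} Let $\phi\in\Xs$. The tensors on which $\phi$ vanishes form an ideal that does not contain $\un1$. Take $\pi$ and $m$ from Lemma~\ref{lem:ideal}. If $g_\pi\leq h_\pi$, then Lemma~\ref{lem:lift} gives, for all $n$,
\[
\phi(g)^n\phi(\delta_\pi)\leq\phi(a)+\phi(e)\leq\phi(h)^n\phi(w).
\]
Since $\phi(\delta_\pi)>0$, we get $\phi(g)\leq\phi(h)$. This forces $m\geq2$, because $\un2\leq\un1$ for $1$-tensors. So $g_\pi\mapsto\phi(g)$ is a well-defined monotone homomorphism on a subsemiring of the $m$-tensors, and it extends to a point of $X_m$.

\emph{The point $\phi$ determines $\lambda$.} If $\phi(f)=\psi(f_\lambda)$, then $\phi(f)=0$ exactly when $f_\lambda=0$. For $\mu\in\Lambda$, let $h^\mu$ be the indicator function of the rearrangements of a pattern with block sizes $\mu$. Then $(h^\mu)_\lambda\neq0$ exactly when $\mu$ arises by merging parts of $\lambda$. So $\lambda$ is the finest $\mu$ with $\phi(h^\mu)\neq0$.

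\emph{The point $\phi$ determines the orbit of $\psi$.} Let $\pi$ have block sizes $\lambda$, and let $T$ be an $m$-tensor on $J_1\times\cdots\times J_m$, with the $J_t$ disjoint. Let $\widehat T$ be the symmetric $k$-tensor on $\bigsqcup_tJ_t$ that has value $T(x)$ on all rearrangements of $x\circ\pi$, for $x\in\prod_tJ_t$, and is zero elsewhere. Then $\widehat T_\pi$ is the sum of the tensors $\sigma T$, $\sigma\in\Sym_\lambda$, placed on pairwise disjoint boxes. Each of them is a restriction of $\widehat T_\pi$. Hence
\[
\max_\sigma\psi(\sigma T)\leq\phi(\widehat T)\leq|\Sym_\lambda|\max_\sigma\psi(\sigma T).
\]
Applying this to the powers of $T$ shows that $\phi$ determines $\max_\sigma\psi(\sigma T)$ for every $T$.

Now consider two different orbits in $X_m$. For each pair of distinct points in their union, choose a tensor $T_i$ that separates them. These tensors are nonzero, so all values on them are positive. For a vector $(n_i)$ of positive integers outside finitely many hyperplanes, all points in the union take distinct values on $T=\bigotimes_iT_i^{\otimes n_i}$. The maxima over the two orbits then differ.
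\end{proof}

\appendix

\section{Odd order over formally real fields}\label{app:odd}

We complete the proof of Proposition~\ref{prop:gap}(ii). Let $k$ be odd and $\FF$ formally real. The hypothesis says that $f$ is nonzero and has no flattening of rank one, and this remains true over the algebraic closure. By the case already proved, $A^{\otimes k}f^{\otimes c}=\un2$ for some $c$ and some matrix $A$ over the algebraic closure.

We use the convolution on $J=\{0,1\}$. For $F(\zero)\neq0$, let $\kappa(F)$ be the coefficient of $e_1^{\otimes k}$ in $\log(F/F(\zero))$. Then $\kappa(A^{\otimes k}f^{\otimes c})$ is a rational function of $A$ with coefficients in $\FF$. It is nonzero, because $\kappa(\un2)=1$. Since $\FF$ is infinite, there is an $F\in\cM_f(J)$ over $\FF$ with $F(\zero)\neq0$ and $\kappa(F)\neq0$.

The vectors $(z,z^3,\ldots,z^k)$ with $z\in\mathbb Z$ span $\mathbb Q^{(k+1)/2}$ and are closed under negation. So there are integers $z_s$ with $\sum_sz_s^j=0$ for odd $j<k$ and $\sum_sz_s^k\neq0$. Let $E\in\cM_f(J)$ be the $*$-product of the $F^{(z_s)}$. Then $\log(E/E(\zero))$ has no terms of odd degree less than $k$. Hence neither has $E$, and
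\[
E(1,\ldots,1)=E(\zero)\,\kappa(F)\sum_sz_s^k\neq0.
\]
Multiply $E$ entrywise by the copy of $E$ in which $0$ and $1$ are interchanged. A nonconstant tuple has an odd number, less than $k$, of ones or of zeros. So the product is $z\un2$ with $z\neq0$. Its $k$th entrywise power restricts symmetrically to $\un2$, and thus $\un2\in\cM_f$. \qed

\section{Equations for the tensors generated by a tensor}\label{app:span}

The following proposition makes condition (a) of Theorem~\ref{th:restr} explicit. If $p=0$ or $p>k$, it says that $g\in\cS_u$ exactly when every permutation of the legs that fixes $u$ also fixes $g$.

\begin{proposition}\label{prop:span}
Let $\FF$ be algebraically closed. Then $g\in\cS_u$ if and only if $g_\pi=g_\rho$ for all $\pi,\rho\in\Pi(u)$ that have the same list of block sizes and satisfy $u_\pi=u_\rho$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:rule}. For sufficiency put $u'=u\oplus g$, and mark the objects defined from $u'$ by a prime. We have $\cS\subseteq\cS'$ and $g\in\cS'$. The hypothesis with $\rho=\sigma\circ\pi$ shows, by induction along Definition~\ref{def:frob}, that $\Pi(u')=\Pi(u)$. Both $\cS(J)$ and $\cS'(J)$ contain all constant functions, so their members are constant on their respective atoms.

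It therefore suffices to prove $\delta'_\pi\in\cS$ for every pattern $\pi$. We use downward induction on the number $m$ of blocks, so we may assume $\cS'_{>m}\subseteq\cS$. If $\pi\notin\Pi(u)$, then $\delta'_\pi\in\cS$ by Lemma~\ref{lem:nonfrob} for $u'$.

Let $\pi\in\Pi(u)$ and $\rho\sim\pi$. We claim that $\rho\sim'\pi$. If $\rho\notin\Pi(u)$, then $\delta'_\rho\in\cS$ by the previous case. It is nonzero at $\rho$ and hence at $\pi$, which gives the claim. If $\rho\in\Pi(u)$, we use that $F(\rho)=F(\pi)$ for all $F\in\cS([m])$. Taking for $F$ the tensors $v^{\otimes k}$ and the pullbacks of $u$ shows that the block sizes agree and that $u_\pi=u_\rho$. Hence $u'_\pi=u'_\rho$. By necessity for $u'$, we get $F(\rho)=F(\pi)$ for all $F\in\cS'([m])$, which again gives the claim. Thus $\delta'_\pi=\delta_\pi\in\cS$.
\end{proof}

\end{document}
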